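\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Compact balls in spaces of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dP}{d_{\mathcal{P}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\maketitle

\section{Introduction}

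Bridgeland's space of locally-finite stability conditions on a triangulated category carries a natural metric \cite{Br}. Woolf \cite[\S3]{Wo} proved that this metric is complete on each full component of the subspace where the central charges factor through a given lattice. We show that in such a component \emph{every closed ball of radius less than $1$ is compact}. The constant is optimal: a closed ball of radius $1$ need not be compact. The theorem has a form which requires neither fullness nor finite rank. If the masses of non-zero objects are bounded away from zero at one point of a component, then the central charge maps each closed ball of radius less than $1$, by a bi-Lipschitz homeomorphism, onto a closed bounded subset of a Banach space. In particular the component is complete. Some hypothesis is necessary, since we also find a component which is not complete.

Notation and some estimates are collected in \S\ref{prelim}, and the main result, Theorem \ref{main}, is proved in \S\ref{balls}. Compactness of balls does not follow from completeness by the Hopf--Rinow theorem, because Fan \cite{Fa}, answering a question of Kikuta \cite{Ki}, showed that the metric need not be a length metric. Bayer observed that completeness can be deduced from Bridgeland's deformation theorem, see \cite[\S3]{Wo}, and we use this idea too. It suffices for completeness in our generality. Combined with Bridgeland's uniqueness lemma, which makes the central charge injective on sets of \emph{diameter} less than $1$, it also deals with balls of radius less than $1/2$.

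To reach the optimal radius we prove Theorem \ref{segment}: two stability conditions whose slicings are at distance less than $1$, and which satisfy mild finiteness conditions, are joined by a path along which the central charge varies linearly. For central charges with the same imaginary part, and assuming the support property, this is due to Li \cite[Proposition 2.16]{Li}. In general the two stability conditions have no heart in common. The key step is Proposition \ref{join}, which shows that their $t$-structures nevertheless have joins. Such operations on $t$-structures were studied by Bondal \cite{Bo} and by Broomhead, Pauksztello and Ploog \cite{BPP}, from whom we take the procedure of alternating truncation.

Section \ref{examples} contains the two counterexamples. The non-compact unit ball lies in a full component for a lattice of rank $2$, so the metric is not proper in general. The incomplete component occurs for a lattice of rank $3$, which is the least possible. Both can be realised in spaces of numerical stability conditions on numerically-finite categories. We do not know whether either can occur for the derived category of a smooth projective variety. In \S\ref{hearts} we record consequences for components and hearts.

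\section{Stability conditions}
\label{prelim}

Let $\cC$ be a non-zero, essentially small triangulated category. A \emph{stability condition} $\sigma=(Z_\sigma,\cP_\sigma)$ is meant in the sense of \cite[Definition 1.1]{Br}; no support property is imposed. If the Harder--Narasimhan factors of $c\neq 0$ are $b_1,\dots,b_n$, with phases $\varphi_1>\dots>\varphi_n$, we put $\varphi^+_\sigma(c)=\varphi_1$, $\varphi^-_\sigma(c)=\varphi_n$ and $m_\sigma(c)=\sum_j|Z_\sigma(b_j)|$. We call the $\varphi_j$ the \emph{$\sigma$-phases} of $c$. For an interval $I$ the objects whose $\sigma$-phases lie in $I$ form a subcategory $\cP_\sigma(I)$, which is closed under extensions and summands. The subcategory $\cP_\sigma(>x)$ is the aisle of a $t$-structure, and its right orthogonal is $\cP_\sigma(\leq x)$. One says $\sigma$ is \emph{locally-finite} if, for some $\eta>0$, all the quasi-abelian categories $\cP_\sigma(x-\eta,x+\eta)$ are of finite length, that is artinian and noetherian.

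The distance between slicings and Bridgeland's metric are respectively
\begin{align*}
\dP(\sigma,\tau)&=\sup_{c\neq0}\max\left\{|\varphi^+_\sigma(c)-\varphi^+_\tau(c)|,\ |\varphi^-_\sigma(c)-\varphi^-_\tau(c)|\right\},\\
d(\sigma,\tau)&=\max\left\{\dP(\sigma,\tau),\ \sup_{c\neq0}\left|\log\frac{m_\sigma(c)}{m_\tau(c)}\right|\right\}.
\end{align*}
By \cite[Lemma 6.1]{Br} we have $\dP(\sigma,\tau)\leq r$ if and only if $\cP_\tau(\varphi)\subset\cP_\sigma[\varphi-r,\varphi+r]$ for all $\varphi$. Equivalently, $\cP_\sigma(>x)\subset\cP_\tau(>x-r)$ and $\cP_\tau(>x)\subset\cP_\sigma(>x-r)$ for all $x$. The uniqueness lemma \cite[Lemma 6.4]{Br} states that
\begin{equation}
\label{unique}
Z_\sigma=Z_\tau\ \text{ and }\ \dP(\sigma,\tau)<1\quad\Longrightarrow\quad\sigma=\tau .
\end{equation}

Fix a quotient $A$ of the Grothendieck group $K(\cC)$. It need not have finite rank, and may be $K(\cC)$ itself. Let $\Stab_A(\cC)$ be the space of locally-finite stability conditions whose central charges factor through $A$, topologised by $d$. The metric may take the value $\infty$, but it is finite on each component. For $U\in\Hom(A,\C)$ set
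$$
\|U\|_\sigma=\sup_{c\neq0}\frac{|U(c)|}{m_\sigma(c)}.
$$
It is enough to take the supremum over $\sigma$-semistable $c$. The homomorphisms of finite norm form a Banach space $V_\sigma$, which contains $Z_\sigma$.

Let $H_x$ be the cohomological functor from $\cC$ to the heart $\cP_\sigma(x,x+1]$, and put
$$
h_x(c)=\im\left(e^{-i\pi x}Z_\sigma(H_xc)\right)=\sum_{x<\varphi_j\leq x+1}|Z_\sigma(b_j)|\sin\pi(\varphi_j-x).
$$
This function is non-negative, and is additive on short exact sequences in that heart. It gives a quick proof, valid in our generality, of an inequality of Ikeda \cite{Ik}.

\begin{lemma}
\label{subadd}
If $a\to b\to c\to a[1]$ is exact then $m_\sigma(b)\leq m_\sigma(a)+m_\sigma(c)$.
\end{lemma}
\begin{proof}
The exact sequence $H_xa\to H_xb\to H_xc$ gives $h_x(b)\leq h_x(a)+h_x(c)$. Integrate, using $m_\sigma=\frac{\pi}{2}\int_\R h_x\,dx$.
\end{proof}

\begin{lemma}
\label{compare}
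Let $\sigma$ and $\tau$ be stability conditions.
\begin{enumerate}
\item If $d(\sigma,\tau)\leq R$ then $\|\cdot\|_\tau\leq e^R\|\cdot\|_\sigma$ and $\|Z_\tau-Z_\sigma\|_\sigma\leq(\pi+1)Re^R$.
\item If $\dP(\sigma,\tau)\leq\epsilon\leq1/20$ and $\|Z_\tau-Z_\sigma\|_\sigma\leq2\epsilon$ then $d(\sigma,\tau)\leq3\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality in (1) is immediate. For the second, if $0\neq c\in\cP_\sigma(\varphi)$ then
$$
|Z_\tau(c)-Z_\sigma(c)|\leq|Z_\tau(c)-m_\tau(c)e^{i\pi\varphi}|+|m_\tau(c)-m_\sigma(c)|\leq(\pi Re^R+e^R-1)\,m_\sigma(c).
$$
Under the assumptions of (2),
\begin{align*}
\cos(\pi\epsilon)\,m_\tau(c)\leq|Z_\tau(c)|&\leq(1+2\epsilon)\,m_\sigma(c)&&\text{for $\sigma$-semistable $c$,}\\
(\cos(\pi\epsilon)-2\epsilon)\,m_\sigma(c)\leq|Z_\tau(c)|&=m_\tau(c)&&\text{for $\tau$-semistable $c$.}
\end{align*}
By Lemma \ref{subadd} the inequalities between the outer terms hold for all $c$. Since $\cos(\pi\epsilon)\geq1-\epsilon/4$ they give $e^{-3\epsilon}m_\sigma\leq m_\tau\leq e^{3\epsilon}m_\sigma$.
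\end{proof}

Following Collins and Polishchuk \cite{CP} we call $\sigma$ \emph{reasonable} if $\inf_{c\neq0}m_\sigma(c)>0$. This property passes to every stability condition at finite distance from $\sigma$, and so holds throughout a component if it holds at one point. It implies that $\cP_\sigma(I)$ is of finite length whenever $|I|<1$. Indeed, a suitable $h_x$ is additive on strict short exact sequences in $\cP_\sigma(I)$ and has a positive lower bound on its non-zero objects. In particular reasonable stability conditions are locally-finite.

\begin{lemma}
\label{deform}
Suppose $\sigma\in\Stab_A(\cC)$ is reasonable, $0<\epsilon\leq1/20$, and $W\in V_\sigma$ satisfies $\|W-Z_\sigma\|_\sigma\leq2\epsilon$. Then there is $\tau\in\Stab_A(\cC)$ with $Z_\tau=W$, $\dP(\sigma,\tau)<\epsilon$ and $d(\sigma,\tau)\leq3\epsilon$.
\end{lemma}
\begin{proof}
We use \cite[Theorem 7.1]{Br} in the form explained after its statement. If $\epsilon<\epsilon_0<1/8$, all the $\cP_\sigma(x-4\epsilon_0,x+4\epsilon_0)$ are of finite length, and $\|W-Z_\sigma\|_\sigma<\sin(\pi\epsilon)$, then there is a locally-finite $\tau$ with $Z_\tau=W$ and $\dP(\sigma,\tau)<\epsilon$. This applies because $2\epsilon<\sin(\pi\epsilon)$. The bound on $d$ is Lemma \ref{compare}(2).
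\end{proof}

\begin{remark}
\label{full}
Suppose $A$ is finitely generated. A component is \emph{full} if the central charge is a local homeomorphism from it to $\Hom(A,\C)$. By \eqref{unique} and Lemmas \ref{compare} and \ref{deform} this is equivalent to $V_\sigma=\Hom(A,\C)$, that is to the support property, once we know that this equality makes $\sigma$ reasonable. To see that it does, take a basis $U_1,\dots,U_p$ of $\Hom(A,\Z)$. The class of a semistable object $c$ is not torsion, so some $|U_j(c)|\geq1$ and $m_\sigma(c)\geq1/\max_j\|U_j\|_\sigma$.

Thus the components considered in \cite{Wo} consist of reasonable stability conditions. So do many others. For instance a finite length heart with infinitely many simple objects, each given central charge $i$, defines a reasonable $\sigma$, and for $A=K(\cC)$ the space $V_\sigma$ consists of all bounded functions on the set of simple objects.
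\end{remark}

\section{Compactness of balls in spaces of stability conditions}
\label{balls}

Until the end of the proof of Theorem \ref{segment} we fix $0<r<1$ and reasonable $\sigma,\tau\in\Stab_A(\cC)$ with $\dP(\sigma,\tau)\leq r$. For $t\in[0,1]$ put $Z_t=(1-t)Z_\sigma+tZ_\tau$. For $x\in\R$ let $\cU_x$ be the closure of $\cP_\sigma(>x)\cup\cP_\tau(>x)$ under extensions. These subcategories decrease as $x$ increases, and $\cU_x[1]=\cU_{x+1}$. Moreover
\begin{equation}
\label{window}
\cU_x\subset\cP_\sigma(>x-r)\cap\cP_\tau(>x-r)\qquad\text{and}\qquad\cU_x^\perp=\cP_\sigma(\leq x)\cap\cP_\tau(\leq x).
\end{equation}
The extension closure of two aisles is not in general an aisle \cite{BPP}. Here the lower bound on masses forces it to be one.

\begin{proposition}
\label{join}
Each $\cU_x$ is the aisle of a $t$-structure.
\end{proposition}
\begin{proof}
Fix $c\in\cC$. Call a triangle $c'\to c\to c''\to c'[1]$ \emph{admissible} if $c'\in\cU_x$ and $c''\in\cP_\sigma(\leq x)$. Truncation with respect to $\sigma$ provides one. We must find one for which $c''$ also lies in $\cP_\tau(\leq x)$.

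Take an admissible triangle with $c''\notin\cP_\tau(\leq x)$. Let $c''\to b$ be the truncation to $\cP_\tau(\leq x)$, let $b\to c''_1$ be the truncation to $\cP_\sigma(\leq x)$, and complete the composite to a triangle
$$
q\to c''\to c''_1\to q[1].
$$
By the octahedral axiom $q$ is an extension of objects of $\cP_\tau(>x)$ and $\cP_\sigma(>x)$. Hence $q\in\cU_x$, and by the same axiom $c\to c''_1$ is part of an admissible triangle. We have $q\neq0$, as otherwise $c''$ would be a summand of $b$. Being an extension of $c''$ and $c''_1[-1]$, the object $q$ lies in $\cP_\sigma(\leq x)$. Therefore $q\in\cP_\sigma(x-r,x]$ by \eqref{window}.

Put $y=x-(1+r)/2$, so that $x-1<y<x-r$, and form $H_y$ and $h_y$ using $\sigma$. Then $H_yq=q$, whereas $H_y$ annihilates $c''_1[-1]$ and $q[1]$. So $0\to q\to H_yc''\to H_yc''_1\to0$ is exact, and
$$
h_y(c'')-h_y(c''_1)=h_y(q)\geq\cos(\pi r/2)\inf_{a\neq0}m_\sigma(a)>0 .
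$$
Since $h_y\geq0$ this step can be repeated only finitely many times, and we arrive at the required triangle.
\end{proof}

We use these $t$-structures to control the deformation from $\sigma$ to $\tau$. For $\delta\geq0$ say that a stability condition $\rho$ is \emph{$\delta$-adapted} if
$$
\cP_\rho(>x+\delta)\subset\cU_x\subset\cP_\rho(>x-r-\delta)\qquad\text{for all }x\in\R .
$$
By Proposition \ref{join} this is equivalent to
$$
\cP_\rho(\leq x-r-\delta)\subset\cU_x^\perp\subset\cP_\rho(\leq x+\delta)\qquad\text{for all }x\in\R .
$$
When $\delta=0$ we say simply \emph{adapted}. Both $\sigma$ and $\tau$ are adapted. If $\rho$ and $\rho'$ are adapted then $\dP(\rho,\rho')\leq r$. If $\rho$ is adapted and $\dP(\rho,\rho')\leq\delta$ then $\rho'$ is $\delta$-adapted. The next lemma prevents these errors from accumulating.

\begin{lemma}
\label{bootstrap}
Suppose $r+2\delta<1$. If $\rho$ is $\delta$-adapted and $Z_\rho=Z_t$ for some $t\in[0,1]$, then $\rho$ is adapted.
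\end{lemma}
\begin{proof}
Observe that if the $\sigma$-phases and $\tau$-phases of $b\neq0$ all lie in an interval $J$ of length less than $1$, then $Z_t(b)$ lies in the convex cone $\R_{>0}\,e^{i\pi J}$.

First we show that $\cU_x^\perp\subset\cP_\rho(\leq x)$. If not, some $c\in\cU_x^\perp$ has first $\rho$-semistable factor $b$ of phase in $(x,x+\delta]$. Let $c''$ be the cone of $b\to c$. Then
$$
c''[-1]\in\cP_\rho(\leq x+\delta-1)\subset\cP_\rho(\leq x-r-\delta)\subset\cU_x^\perp,
$$
so $b\in\cU_x^\perp$. Also $b\in\cP_\rho(>x)\subset\cU_{x-\delta}$. By \eqref{window} the observation applies with $J=(x-r-\delta,x]$. This is a contradiction, as no element of $(x,x+\delta]$ is congruent modulo $2$ to an element of $J$.

Next we show that $\cU_x\subset\cP_\rho(>x-r)$. If not, some $c\in\cU_x$ has last $\rho$-semistable factor $b$ of phase in $(x-r-\delta,x-r]$. In the triangle $c'\to c\to b\to c'[1]$ we have
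$$
c'[1]\in\cP_\rho(>x-r-\delta+1)\subset\cP_\rho(>x+\delta)\subset\cU_x,
$$
so $b\in\cU_x$. Also $b\in\cP_\rho(\leq x-r)\subset\cU_{x+\delta}^\perp$. The observation with $J=(x-r,x+\delta]$ again gives a contradiction.
\end{proof}

When $r\geq 1/2$ the $\sigma$-phases of a $\rho$-semistable object may spread over an interval of length $1$ or more, so that the central charges of its factors need not lie in an open half-plane. Nevertheless semistability limits the cancellation between them.

\begin{lemma}
\label{mass}
If $\rho$ is adapted and $Z_\rho=Z_t$ for some $t\in[0,1]$ then, for all $c\in\cC$,
$$
m_\rho(c)\geq\cos(\pi r/2)\big((1-t)\,m_\sigma(c)+t\,m_\tau(c)\big).
$$
\end{lemma}
\begin{proof}
By Lemma \ref{subadd} we may assume that $c$ is $\rho$-semistable. Rotating $\sigma$, $\tau$ and $\rho$ by the same angle, we may assume that its phase is $0$. Take $n$ so large that $\eta=r/n<(1-r)/2$. For $-1\leq j\leq n$ let $c_j\to c$ be the truncation of $c$ to the aisle $\cU_{j\eta}$. As $\rho$ is adapted, $c\in\cU_{-\eta}\cap\cU_r^\perp$, so $c_{-1}=c$ and $c_n=0$. The aisles are nested, so for $0\leq j\leq n$ there are triangles
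$$
c_j\to c_{j-1}\to b_j\to c_j[1]\qquad\text{with}\qquad b_j\in\cU_{(j-1)\eta}\cap\cU_{j\eta}^\perp .
$$

Put $I_j=\im Z_t(c_j)$, so that $I_{-1}=I_n=0$. For $0\leq j<n$ we have $c_j\in\cP_\rho(>-r)$, and the cone of $c_j\to c$ lies in $\cU_{j\eta}^\perp\subset\cP_\rho(\leq1)$. Hence $c_j\in\cP_\rho(-r,0]$ and $I_j\leq0$.

Put $y_j=j\eta+(1-r)/2$ and $\kappa_j=\cot(\pi y_j)$ for $0\leq j\leq n$. The $y_j$ increase and lie in $(0,1)$, so the $\kappa_j$ decrease. Summing by parts,
\begin{equation}
\label{abel}
\sum_{j=0}^n\big(\re Z_t(b_j)-\kappa_j\im Z_t(b_j)\big)=m_\rho(c)-\sum_{j=0}^{n-1}(\kappa_{j+1}-\kappa_j)I_j\leq m_\rho(c).
\end{equation}
On the other hand, by \eqref{window} every $\sigma$-phase or $\tau$-phase $\varphi$ of $b_j$ satisfies $(1-r)/2\leq y_j-\varphi<(1+r)/2+\eta$. Therefore
$$
\cos\pi\varphi-\kappa_j\sin\pi\varphi=\frac{\sin\pi(y_j-\varphi)}{\sin\pi y_j}\geq\cos\pi(r/2+\eta)>0 .
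$$
So the $j$th term on the left of \eqref{abel} is at least
$$
\cos\pi(r/2+\eta)\,\big((1-t)\,m_\sigma(b_j)+t\,m_\tau(b_j)\big).
$$
Sum over $j$, apply Lemma \ref{subadd}, and let $n\to\infty$.
\end{proof}

The constant cannot be improved: equality holds when $\tau$ is obtained from $\sigma$ by adding $r$ to all phases, and $t=1/2$.

\begin{theorem}
\label{segment}
Let $\sigma,\tau\in\Stab_A(\cC)$ be reasonable, with $\dP(\sigma,\tau)\leq r$ for some $0<r<1$. Suppose that $Z_\tau-Z_\sigma\in V_\sigma\cap V_\tau$, as is the case if $d(\sigma,\tau)<\infty$ or if both lie in full components. Then there is a Lipschitz path $(\sigma_t)_{t\in[0,1]}$ in $\Stab_A(\cC)$ from $\sigma$ to $\tau$ such that $\sigma_t$ has central charge $(1-t)Z_\sigma+tZ_\tau$ and $\dP(\sigma_s,\sigma_t)\leq r$ for all $s$ and $t$.
\end{theorem}
\begin{proof}
By \eqref{unique} there is at most one adapted stability condition with central charge $Z_t$. Denote it by $\sigma_t$ when it exists. Thus $\sigma_0=\sigma$ and $\sigma_1=\tau$. Choose $L>0$ so that $Z_\tau-Z_\sigma$ has norm at most $L\cos(\pi r/2)$ in both $V_\sigma$ and $V_\tau$, and choose $0<\delta\leq1/20$ with $r+2\delta<1$.

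Suppose $\sigma_t$ exists. By Lemma \ref{mass} it is reasonable and $\|Z_\tau-Z_\sigma\|_{\sigma_t}\leq L$. Let $s\in[0,1]$ satisfy $0<|s-t|\leq2\delta/L$. Lemma \ref{deform}, with $\epsilon=L|s-t|/2$, gives $\rho$ with central charge $Z_s$ such that $\dP(\sigma_t,\rho)<\delta$ and $d(\sigma_t,\rho)\leq3L|s-t|/2$. It is $\delta$-adapted, hence adapted by Lemma \ref{bootstrap}. So $\sigma_s$ exists and equals $\rho$. The step $2\delta/L$ does not depend on $t$, so $\sigma_t$ exists for all $t\in[0,1]$, and the path is Lipschitz. Finally $\dP(\sigma_s,\sigma_t)\leq r$ because both are adapted.
\end{proof}

\begin{corollary}
\label{injective}
Let $\sigma\in\Stab_A(\cC)$ be reasonable. Then
$$
\Omega_\sigma=\{\tau\in\Stab_A(\cC)\mid\dP(\sigma,\tau)<1,\ d(\sigma,\tau)<\infty\}
$$
is path-connected, and the central charge is injective on it.
\end{corollary}
\begin{proof}
Each $\tau\in\Omega_\sigma$ is reasonable, and Theorem \ref{segment} joins $\sigma$ to it by a path $\sigma_t$ in $\Omega_\sigma$. Suppose $\tau'\in\Omega_\sigma$ has the same central charge as $\tau$, and let $\sigma'_t$ be the corresponding path. Then $\sigma_t$ and $\sigma'_t$ have the same central charge for every $t$. The set of $t$ with $\sigma_t=\sigma'_t$ contains $0$, is closed, and is open by \eqref{unique}. Hence $\tau=\tau'$.
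\end{proof}

\begin{theorem}
\label{main}
Let $A$ be any quotient of $K(\cC)$, and let $\Sigma$ be a component of $\Stab_A(\cC)$ which contains a reasonable stability condition. For every $\sigma\in\Sigma$, $0\leq r<1$ and $0\leq R<\infty$ the set
$$
B=\{\tau\in\Stab_A(\cC)\mid\dP(\sigma,\tau)\leq r,\ d(\sigma,\tau)\leq R\}
$$
lies in $\Sigma$, and the central charge is a bi-Lipschitz homeomorphism from $B$ onto a closed bounded subset of the Banach space $V_\sigma$. Consequently
\begin{enumerate}
\item $\Sigma$ is complete;
\item if $A$ has finite rank then $B$ is compact.
\end{enumerate}
In particular every closed ball of radius less than $1$ in a full component is compact.
\end{theorem}
\begin{proof}
All points of $\Sigma$ are reasonable, and $B\subset\Omega_\sigma\subset\Sigma$ by Corollary \ref{injective}. For $\tau,\tau'\in B$ we have $d(\tau,\tau')\leq2R$, so Lemma \ref{compare}(1) gives
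$$
\|Z_{\tau'}-Z_\tau\|_\sigma\leq e^R\|Z_{\tau'}-Z_\tau\|_\tau\leq(\pi+1)e^{3R}\,d(\tau,\tau').
$$
Thus the central charge is Lipschitz on $B$, with bounded image.

Put $\epsilon_1=\min\{1/20,1-r\}$. Suppose $\tau\in B$ and $W\in V_\sigma$ satisfy $\|W-Z_\tau\|_\sigma\leq2\epsilon_1e^{-R}$. Lemma \ref{deform}, applied at $\tau$, gives $\rho$ with central charge $W$ such that $\dP(\tau,\rho)<\epsilon_1$ and
\begin{equation}
\label{inverse}
d(\tau,\rho)\leq\tfrac32e^R\,\|W-Z_\tau\|_\sigma .
\end{equation}
Then $\rho\in\Omega_\sigma$. By Corollary \ref{injective} it is the only point of $\Omega_\sigma$ with central charge $W$, and so does not depend on $\tau$.

Taking $W=Z_{\tau'}$ for $\tau'\in B$, we see that \eqref{inverse} bounds $d(\tau,\tau')$ whenever $\|Z_{\tau'}-Z_\tau\|_\sigma\leq2\epsilon_1e^{-R}$. For the remaining pairs $d(\tau,\tau')\leq2R\leq Re^R\epsilon_1^{-1}\|Z_{\tau'}-Z_\tau\|_\sigma$. So the central charge is bi-Lipschitz on $B$. If $\tau_n\in B$ and $Z_{\tau_n}\to W$ in $V_\sigma$, then \eqref{inverse} shows that $\tau_n$ converges to the point of $\Omega_\sigma$ with central charge $W$. This point lies in $B$, which is closed. Hence the image of $B$ is closed.

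It follows that $B$ is complete, and that it is compact if $\dim V_\sigma<\infty$. This proves (2). For $R=r$ the set $B$ is the closed ball of radius $r$. Every Cauchy sequence in $\Sigma$ eventually lies in such a ball, which proves (1). The last assertion follows from Remark \ref{full}.
\end{proof}

\begin{remark}
\label{criterion}
Without any hypothesis on masses, Bayer's argument gives an exact criterion. A Cauchy sequence $\sigma_n$ in $\Stab_A(\cC)$ converges if and only if there is $\eta>0$ such that $\cP_{\sigma_n}(x-\eta,x+\eta)$ is of finite length for all $x$ and all large $n$. Indeed, if $\sigma_n\to\sigma$ then these categories are eventually contained in $\cP_\sigma(x-2\eta,x+2\eta)$, which is of finite length for small $\eta$. Conversely, given such an $\eta$, the proof of Lemma \ref{deform} applies to these $\sigma_n$ provided $\epsilon<\eta/4$. By Lemma \ref{compare}(1) there is a $W$ with $\|W-Z_{\sigma_n}\|_{\sigma_n}\to0$. So there are $\tau_n$ with central charge $W$ and $d(\sigma_n,\tau_n)\to0$, and by \eqref{unique} the sequence $\tau_n$ is eventually constant. Proposition \ref{incomplete} shows that the criterion can fail.
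\end{remark}

\section{Examples}
\label{examples}

We now show that in Theorem \ref{main} the radius cannot be increased and the hypothesis on masses cannot be omitted. Fix a field $k$.

\begin{proposition}
\label{noncompact}
Let $\cC$ be the bounded derived category of finite-dimensional $\Z$-graded vector spaces. For a suitable quotient $A\cong\Z^2$ there is a full component of $\Stab_A(\cC)$ containing a closed ball of radius $1$ which is not compact.
\end{proposition}
\begin{proof}
Let $s_n$ be the one-dimensional space in degree $n$, and define $K(\cC)\to A=\Z^2$ by $[s_n]\mapsto(1,n)$. Every object is a finite sum of shifts of the $s_n$. So any choice of masses $m_n>0$ and phases $\varphi_n\in\R$ for the $s_n$ defines a stability condition, and the distance between two of these is
\begin{equation}
\label{supdist}
\sup_n\max\left\{|\varphi_n-\varphi'_n|,\ |\log(m_n/m'_n)|\right\}.
\end{equation}
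A point $z\in\C\setminus\Z$, together with a logarithm of each $z+n$, thus gives a stability condition with $Z(s_n)=z+n$. This central charge factors through $A$. Since $(1+|n|)/|z+n|$ is bounded, every element of $\Hom(A,\C)$ has finite norm, and the stability condition lies in a full component by Remark \ref{full}. The derivative of $\log(z+n)$ is bounded by $1/\mathrm{dist}(z,\Z)$, uniformly in $n$. Hence continuing the logarithms along a path in $\C\setminus\Z$ gives a path in $\Stab_A(\cC)$.

Let $\tau$ be given by $z=i$, with all $\varphi_n\in(0,1)$. For $p\in\Z$ move $z$ in the upper half-plane to $-p+i/4$, then once anticlockwise around the circle $|z+p|=1/4$, and then back to $i$. We arrive at a stability condition $\tau_p$, in the component of $\tau$, which differs from $\tau$ only in that $\varphi_p$ has increased by $2$. Let $\sigma$ be obtained from $\tau$ by increasing every phase by $1$. It is joined to $\tau$ by rotation. By \eqref{supdist} we have $d(\sigma,\tau_p)=1$ for all $p$ and $d(\tau_p,\tau_q)=2$ for $p\neq q$. So the closed unit ball about $\sigma$ is not compact.
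\end{proof}

Each $\tau_p$ has central charge $-Z_\sigma$. So Theorem \ref{segment} and Corollary \ref{injective} also fail at distance exactly $1$.

\begin{proposition}
\label{incomplete}
Let $\cA$ be the category of finitely generated graded $k[u]$-modules $M=\bigoplus_{n\geq0}M_n$, where $\deg u=1$, and let $\cC=D^b(\cA)$.
\begin{enumerate}
\item For a suitable quotient $A\cong\Z^3$ some component of $\Stab_A(\cC)$ is not complete. The same holds for $A=K(\cC)$.
\item For a suitable finitely generated $A$ some component of $\Stab_A(\cC)$ contains a Cauchy sequence which has no limit even among stability conditions that are not locally-finite.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $f_n=u^nk[u]$ and $s_n=f_n/f_{n+1}$. Every object of $\cA$ is the direct sum of a module of finite length and finitely many modules $f_n$. The non-zero subobjects of $f_n$ are the $f_p$ with $p\geq n$. Let $\gamma=(\sqrt5-1)/2$, so that $\gamma^2=1-\gamma$, and define additive functions
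$$
\ell_1(M)=\sum_n\gamma^n\dim M_n,\qquad\ell_2(M)=\sum_n\gamma^{2n}\dim M_n .
$$
Then $\ell_1(f_n)=\gamma^{n-2}$ and $\ell_2(f_n)=\gamma^{2n-1}$, so both take values in $\Z[\gamma]\cong\Z^2$. Take $\kappa=0$ for (1) and $\kappa=1$ for (2). Let $A$ be the image of $K(\cC)$ under $(\rk,\ell_1,\kappa\ell_2)$. It is a lattice, of rank $3$ when $\kappa=0$. For $0\leq t\leq1$ consider the stability function
$$
W_t=t\rk+\kappa\ell_2+i(\rk+\ell_1)
$$
on $\cA$. Its slope $\mu_t=\re W_t/\im W_t$ is a decreasing function of phase and takes values in $[0,1]$. So all phases lie in $[1/4,1/2]$.

Suppose $t>0$. We check that Harder--Narasimhan filtrations exist. They do for modules of finite length, and their existence is preserved by direct sums, so it suffices to treat $f_n$. The quantity
$$
\mu_t(f_p)-t=\frac{\kappa\gamma^{2p-1}-t\gamma^{p-2}}{1+\gamma^{p-2}}
$$
is negative for large $p$ and tends to $0$. Hence it attains its minimum over $p\geq n$. Let $p$ be the first index at which it does. Then $f_p$ is semistable, and every non-zero subobject of the finite length module $f_n/f_p$ has greater slope than $f_p$. This gives the filtration of $f_n$. By \cite[Proposition 5.3]{Br} we obtain a stability condition $\sigma_t$ with heart $\cA$ and central charge $W_t$.

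Next we check that $\sigma_t$ is locally-finite. A semistable module of positive rank has a summand $f_n$. So its slope is at least $t/(1+\gamma^{-2})$, and its phase is at most some constant $\theta\in[1/4,1/2)$. Let $I$ be an interval of length less than $1/2-\theta$. After a shift we may assume $\cP_{\sigma_t}(I)\subset\cA$, so this category is noetherian. Suppose it contains an infinite descending chain $M^0\supsetneq M^1\supsetneq\cdots$ of strict subobjects. Then $M^0$ has positive rank, so $I$ contains a number at most $\theta$. The graded pieces of $M^0$ are finite-dimensional, so the lowest degree $n_j$ occurring in $M^j/M^{j+1}$ tends to infinity. For large $j$ this quotient has rank zero, and hence slope at most $\gamma^{n_j}$. The phases of these quotients lie in $I$ and tend to $1/2$, contradicting the bound on the length of $I$.

For $0\neq M\in\cA$ we have $|W_s(M)-W_t(M)|\leq|s-t|\im W_t(M)$. So $\|W_s-W_t\|_{\sigma_t}\leq|s-t|$, and the phases of $W_s(M)$ and $W_t(M)$ differ by at most $|s-t|$. As $\varphi^+$ is the greatest phase of a subobject and $\varphi^-$ the least phase of a quotient, $\dP(\sigma_s,\sigma_t)\leq|s-t|$. By Lemma \ref{compare}(2) the path $(\sigma_t)_{0<t\leq1}$ is Lipschitz. Thus $\sigma_{1/n}$ is a Cauchy sequence in a single component.

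Suppose it converges to a stability condition $\sigma$. Then $Z_\sigma=W_0$ and $\cA\subset\cP_\sigma[1/4,1/2]$, so $\cA$ is the heart of $\sigma$. If $\kappa=0$ then $\cP_\sigma(1/2)=\cA$. This is not artinian, so $\sigma$ is not locally-finite, which proves (1). If $\kappa=1$, the first Harder--Narasimhan factor of $f_0$ must be a semistable module $f_p$. But
$$
\mu_0(f_p)=\frac{\gamma^{2p-1}}{1+\gamma^{p-2}}<\gamma^p=\mu_0(s_p),
$$
so the quotient $s_p$ destabilises $f_p$. This contradiction proves (2).
\end{proof}

Rank $3$ is the least possible. For let $\cC$ be arbitrary, let $A$ be finitely generated of rank at most $2$, and let $\sigma$ lie in a component $\Sigma$ of $\Stab_A(\cC)$. If $V_\sigma=\Hom(A,\C)$ then $\Sigma$ is full, hence complete. Otherwise $V_\tau=\C Z_\tau$ for all $\tau\in\Sigma$. By Lemma \ref{compare}(1) and \eqref{unique} the orbits of the action of $\C$ by rotation and rescaling are then open, so $\Sigma$ is a single orbit. Such an orbit is isometric to $\C$ with a norm \cite[\S2]{Wo}, and so is complete.

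The categories above are not numerically-finite. This can be corrected by adding morphisms of high degree.

\begin{proposition}
\label{numerical}
Each example with finitely generated $A$ in Propositions \ref{noncompact} and \ref{incomplete} can be realised on an Ext-finite $k$-linear triangulated category whose numerical Grothendieck group is $A$.
\end{proposition}
\begin{proof}
In each case $\cC=D^b(\cA)$ for an abelian category $\cA$, and $\cC$ is the homotopy category of bounded complexes of finite sums of indecomposable projectives $p_n$. These are the $s_n$ in the first example and the $f_n$ in the second. Let $\cB$ be the full subcategory on the $p_n$. Their endomorphisms are scalars, and the morphisms between distinct objects form an ideal of $\cB$. Write $v\colon K(\cC)\to A\cong\Z^e$ for the quotient map.

Enlarge $\cB$ to a graded category $\cB'$ by adding to each $\Hom(p_m,p_n)$ a finite-dimensional vector space concentrated in degrees $10$ and $11$. Declare the composite of a new morphism with another new morphism, or with an element of the ideal, to be zero. Choose the dimensions so that the resulting graded space of morphisms has Euler characteristic $v(p_m)\cdot v(p_n)$. Let $\cC'$ be the homotopy category of finite twisted complexes over $\cB'$, regarded as a dg category with zero differential. It is Ext-finite, and there is an exact functor $\iota\colon\cC\to\cC'$ whose image generates $\cC'$.

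Objects of $\cA$ have two-term projective resolutions. So for $a,b\in\cA$ the new morphisms contribute a summand in degrees at least $9$ to the complex of morphisms, and
$$
\Hom_{\cC}(a,b[j])\cong\Hom_{\cC'}(\iota a,\iota b[j])\qquad\text{for }j\leq8 .
$$
Thus $\iota$ embeds $\cA$ as a full subcategory which is closed under extensions, has no negative self-extensions, and whose short exact sequences come from exact triangles. Such a subcategory is the heart of a bounded $t$-structure on the triangulated category that it generates \cite[1.3.13--1.3.14]{BBD}. Hence $K(\cC')=K(\cA)$. The Euler form is $v(a)\cdot v(b)$, so the numerical Grothendieck group is $A$.

The proof of Proposition \ref{incomplete} uses only the heart $\cA$, and so applies to $\cC'$. In the proof of Proposition \ref{noncompact} all the phases $\varphi_n$ stay in $(-1,3)$. For any such phases, the shifts of the $s_n$ with phase in $(0,1]$ have no morphisms of degree at most $1$ between them in $\cC'$, other than scalars. By the same criterion their finite sums form a semisimple heart. We obtain stability conditions on $\cC'$ with the same semistable objects as before. Formula \eqref{supdist} still holds, by Lemma \ref{subadd} and the description of $\dP$ in terms of semistable objects, and the rest of the proof is unchanged.
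\end{proof}

\section{Components and hearts of stability conditions}
\label{hearts}

Theorem \ref{segment} gives a uniform gap between components.

\begin{corollary}
A component of $\Stab_A(\cC)$ containing a reasonable stability condition is at distance at least $1$ from every other component. If $\sigma$ and $\tau$ lie in distinct full components then moreover $\dP(\sigma,\tau)\geq1$.
\end{corollary}
\begin{proof}
Otherwise Theorem \ref{segment} would give a path between two distinct components.
\end{proof}

This bound is also attained. Take $\cC=D^b(k\times k)$, and map both simple modules to $1\in A=\Z$. The difference of their phases is an even integer, so is constant on components. The stability conditions with unit masses and phases $(0,0)$ and $(1,-1)$ are at distance $1$.

Finally, Woolf \cite[\S5]{Wo} showed that the hearts of stability conditions at distance less than $1/2$ are related by two tilts. For reasonable stability conditions the join doubles this range.

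\begin{corollary}
If $\sigma$ and $\tau$ are reasonable and $\dP(\sigma,\tau)<1$, then their hearts have a common left tilt. So each is obtained from the other by a left tilt followed by a right tilt.
\end{corollary}
\begin{proof}
By Proposition \ref{join} and \eqref{window}, $\cU_0$ is an aisle with $\cP_\rho(>0)\subset\cU_0\subset\cP_\rho(>0)[-1]$ for both $\rho=\sigma$ and $\rho=\tau$. The heart of such an intermediate aisle is a left tilt of $\cP_\rho(0,1]$ at a torsion theory; see \cite{BR} or \cite[\S5]{Wo}.
\end{proof}

\end{document}
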